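\documentclass[a4paper,12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\title{Frattini Covers and the Minimal Ramification Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ram}{Ram}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\dl}{dl}

\begin{document}
\maketitle

\begin{abstract}
Let $m(G)$ be the least number of primes, the infinite one included, that ramify in a Galois extension of $\QQ$ with group $G$. The Boston--Markin conjecture predicts that $m$ does not change when a group is replaced by a Frattini cover, however large.

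We prove this prediction up to a constant for symmetric groups and kernels of odd order: for each $n$,
\[
m(G)\leq C_n \quad\text{for \emph{all} Frattini covers } G\to S_n \text{ with kernel of odd order.}
\]
The same holds for $A_n$ and kernels of order prime to $6$. These families contain entire modular towers, and their kernels have unbounded derived length.

More generally, we solve embedding problems with $\ell$-group kernel, over a fixed Galois number field that satisfies two local conditions, with a bounded number of new ramified primes whenever the group is generated by complex conjugation and one more element. Each further generator costs $O(\log\log|G|)$ primes. The proofs use class field theory, Poitou--Tate duality, and a construction of auxiliary primes in pairs.
\end{abstract}

\section{Introduction}

This paper concerns the number of primes that must ramify in order to realize a deep non-split extension of a given finite group over $\QQ$. We recall the problem, state the results, and then explain the theorem on embedding problems from which they follow.

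\subsection{The Minimal Ramification Problem}

For a nontrivial finite group $G$, let $m(G)$ be the minimum of $\#\Ram(L)$ over the Galois extensions $L/\QQ$ with group $G$. Here $\Ram(L)$ is the set of ramified primes, which contains $\infty$ unless $L$ is totally real. Write $d(G)$ for the minimal number of generators of $G$, with $d(1)=1$. Class field theory gives $m(G)\geq d(G^{ab})$.

\begin{conjecture}[Boston--Markin \cite{BM}]\label{conj:BM}
Every nontrivial finite group $G$ satisfies $m(G)=d(G^{ab})$.
\end{conjecture}

Two approaches to upper bounds are relevant here.

The first is to specialize a branched covering of the line. Bary-Soroker and Schlank \cite{BSS} combine it with results on prime values of polynomials and prove, among other things, that $m(S_n)\leq 4$. Under Schinzel's Hypothesis H one has $m(S_n)=1$ \cite{BEF}. This approach requires a regular realization of $G$, and its bounds grow with the number of branch points.

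The second is to solve a sequence of embedding problems with abelian kernels. It yields the conjecture for semiabelian nilpotent groups \cite{KNS}, where only split problems have to be solved. When non-split problems occur, new primes are added at each step. For $\ell$-groups with $\ell$ odd, Plans \cite{Plans} bounds $m(G)$ by a sum of ranks of lower central factors. For groups of odd order, Rabayev \cite{Rabayev} obtains $m(G)=O(\log|G|)$ from Neukirch's method \cite{Neukirch}.

The gap between these bounds and the conjecture is widest for \emph{Frattini covers}, that is, for surjections $G\to H$ whose kernel lies in the Frattini subgroup of $G$. Such a cover has $d(G^{ab})=d(H^{ab})$, so the conjecture says that it costs no additional primes. Yet Frattini covers can be very large. If $H=S_n$ or $A_n$ with $n\geq5$, and $\ell\leq n$ is an odd prime, then the kernel of the universal $\ell$-Frattini cover of $H$ is a nonabelian free pro-$\ell$ group; see \cite{Fried} and \cite[Chapter~22]{FJ}. Dividing by the terms of the Frattini series of this kernel gives the groups
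\[
\cdots\to G_2\to G_1\to G_0=H
\]
of Fried's modular towers. Their orders grow like a tower of exponentials, and every finite $\ell$-group is a section of one of them. The main conjecture on modular towers \cite{Fried,Debes} predicts that the $G_k$ have no regular realizations over $\QQ$ with a bounded number of branch points. So neither approach gives a bound on $m(G_k)$ that is independent of $k$.

\subsection{Main Results}

We prove such a bound. For every $n\geq5$ there is a constant $C_n$ such that
\begin{equation}\label{eq:Sn}
m(G)\leq C_n\quad\text{for every Frattini cover $G\to S_n$ with kernel of odd order,}
\end{equation}
\begin{equation}\label{eq:An}
m(G)\leq C_n\quad\text{for every Frattini cover $G\to A_n$ with kernel of order prime to $6$.}
\end{equation}
It follows that for all these $G$, Conjecture~\ref{conj:BM} holds after multiplying by an abelian group that does not depend on the cover:
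\begin{equation}\label{eq:exact}
m\bigl(G\times(\ZZ/2\ZZ)^j\bigr)=d\bigl(G^{ab}\times(\ZZ/2\ZZ)^j\bigr),\qquad j>C_n.
\end{equation}

Nothing here is special to permutation groups. Let $H$ be a nonabelian simple group that is the Galois group of a non-real field $K/\QQ$. Let $\ell$ be an odd prime that is unramified in $K$ and divides none of its ramification indices. Then
\begin{equation}\label{eq:simple}
m(G)=O_K(1)\quad\text{for every Frattini cover $G\to H$ with $\ell$-group kernel.}
\end{equation}

For extensions that need not be Frattini covers we get a doubly logarithmic bound. Let $\dl(N)$ denote the derived length of $N$; a nontrivial $\ell$-group has $\dl(N)\leq 1+\log_2\log_\ell|N|$. If $G$ is any extension of $S_n$ by an $\ell$-group $N$ with $\ell\geq3$, or of $A_n$ by an $\ell$-group $N$ with $\ell\geq5$, then
\begin{equation}\label{eq:general}
m(G)\leq C_n+4\,(d(G)-1)\dl(N).
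\end{equation}
The same argument over the trivial group gives, for $G$ of odd prime power order,
\begin{equation}\label{eq:lgroups}
m(G)\leq 1+4\,(d(G)-1)\dl(G).
\end{equation}

All of these results are unconditional. They do not settle Conjecture~\ref{conj:BM} for the covers themselves: it predicts the value $1$ in \eqref{eq:Sn} and \eqref{eq:An}, whereas our $C_n$ depends on the class group and the units of one number field. For $S_n$ this field is the splitting field of $X^n-X-1$.

\subsection{Methods}

Throughout, $K/\QQ$ is a finite Galois extension with group $H$, the element $c\in H$ is a complex conjugation (so $c=1$ if $K$ is real), and $\ell$ is a prime number. We write $\Gamma_F$ for the absolute Galois group of a number field $F\subseteq\overline\QQ$. Homomorphisms and cocycles are continuous, and $\dim$ means $\dim_{\FF_\ell}$.

\begin{definition}\label{def:good}
The prime $\ell$ is \emph{good} for $K$ if
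\begin{enumerate}
\item[(a)] no completion of $K$ above $\ell$ contains $\mu_\ell$, and
\item[(b)] $\ell$ does not divide the ramification index in $K$ of any prime $p\neq\ell$.
\end{enumerate}
Let $B\subseteq K^\times/K^{\times\ell}$ consist of the classes that are $\ell$-th powers in all completions above $\ell$ and whose valuations are all divisible by $\ell$. We denote by $r_\ell(K)$ the least number of generators of the $\FF_\ell[H]$-module $\Hom(B,\FF_\ell)$.
\end{definition}

A good prime is odd, and all but finitely many primes are good. By Dirichlet's unit theorem, a good prime satisfies
\begin{equation}\label{eq:r}
r_\ell(K)\leq\dim B\leq[K:\QQ]+\log_3h_K,
\end{equation}
where $h_K$ is the class number.

\begin{theorem}\label{thm:main}
Let $\ell$ be good for $K$, and let $\pi\colon G\to H$ be a surjection of finite groups whose kernel $N$ is an $\ell$-group. Assume that
\begin{equation}\label{eq:gen}
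G=\langle\tilde c,g_0,\ldots,g_\delta\rangle,\qquad \tilde c^{\,2}=1,\qquad \pi(\tilde c)=c,
\end{equation}
with $\delta\geq0$. Then there exist a Galois extension $L/\QQ$ containing $K$ and an isomorphism $\Gal(L/\QQ)\cong G$ that identifies restriction to $K$ with $\pi$, such that $L/K$ is ramified only above $\ell$ and above at most
\[
3\,r_\ell(K)+4\,\delta\dl(N)
\]
other rational primes. In particular, if $\delta=0$, this number is bounded independently of $G$.
\end{theorem}

The condition $r_\ell(K)=0$ says that $K$ is $\ell$-rational in the sense of Movahhedi and Nguyen Quang Do \cite{MN}: its maximal pro-$\ell$ extension unramified outside $\ell$ has a free Galois group. Greenberg \cite{Greenberg} uses this freeness to construct Galois representations with open image. However, it is not known how to produce $\ell$-rational fields with a prescribed Galois group. Our idea is that a bounded number of auxiliary primes makes up for the lack of $\ell$-rationality, to any prescribed depth. The primes depend on the depth, but their number does not.

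To make this precise, fix a good prime $\ell$ and a power $e>1$ of $\ell$. An \emph{auxiliary prime} is a prime number $t$ that splits completely in $K(\mu_e)$, together with a choice of a decomposition group $D_t\subseteq\Gamma_\QQ$, of an arithmetic Frobenius element $\varphi_t\in D_t$, and of an element $\tau_t$ of the inertia group $I_t$ that generates the maximal pro-$\ell$ quotient of $I_t$. A \emph{frame} is a pair $(T,U)$ of disjoint finite sets of auxiliary primes. For a simple $\FF_\ell[H]$-module $V$ put $V^-=\{v\in V:cv=-v\}$ and
\[
\Sel_{T,U}(V)=\left\{g\in H^1(\QQ,V):
\begin{array}{l}
g\text{ is unramified outside }\{\ell\}\cup T\cup U,\\
g(\varphi_t)=0\text{ for all }t\in T
\end{array}\right\}.
\]
Here and below we evaluate cohomology classes at elements that act trivially on the module; such a value does not depend on the choice of cocycle.

\begin{definition}
The frame $(T,U)$ is \emph{regular} if every simple $\FF_\ell[H]$-module $V$ satisfies
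\begin{equation}\label{eq:regular}
\dim\Sel_{T,U}(V)=\dim V^H+\dim V^-+\#U\cdot\dim V.
\end{equation}
\end{definition}

By a \emph{layer} we mean a finite Galois extension $F/\QQ$ that contains $K$ and has $[F:K]$ a power of $\ell$. We then put $\Lambda_F=(\ZZ/e\ZZ)[\Gal(F/\QQ)]$. A homomorphism $g$ from $\Gamma_F$ to a finite $\Lambda_F$-module is \emph{equivariant} if $g(\gamma\sigma\gamma^{-1})=\gamma g(\sigma)$ for all $\gamma\in\Gamma_\QQ$ and $\sigma\in\Gamma_F$.

\begin{theorem}\label{thm:frames}
Let $\ell$ be good for $K$.
\begin{enumerate}
\item[(1)] If $H$ is generated by $c$ and $\delta+1$ further elements, then there is a regular frame $(T,U)$ with $\#U=\delta$ and $\#(T\cup U)\leq3r_\ell(K)+\delta$.
\item[(2)] Let $(T,U)$ be a regular frame with $\#U=\delta$, and let $F$ be a layer. Then there is a regular frame $(T',U')$ with $T\cup U\subseteq T'$ and $\#U'=\delta$, obtained by adding $3\delta$ primes that split completely in $F$, with the following property. If an equivariant homomorphism from $\Gamma_F$ to a finite $\Lambda_F$-module is unramified outside $\Ram(F)\cup\{\ell\}\cup T'\cup U'$ and kills $\varphi_t$ for all $t\in T'\smallsetminus(T\cup U)$, then it kills $\varphi_u$ for all $u\in U'$.
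\end{enumerate}
\end{theorem}

Only part (1) is needed for \eqref{eq:Sn}--\eqref{eq:simple}.

Several ingredients come from earlier work. Annihilating a dual Selmer group in order to lift a homomorphism step by step is Ramakrishna's method \cite{Ramakrishna}, and completely split primes were brought into it by Hamblen and Ramakrishna \cite{HR}. The condition $g(\varphi_t)=0$ is the transverse condition of Mazur and Rubin \cite{MR}, and it is a form of Scholz's condition. The difficulty with split primes is that the Chebotarev theorem does not control the value at $\varphi_t$ of a class that is ramified at $t$. The remedy of using two primes at a time goes back to Neukirch \cite{Neukirch} and to Khare, Larsen and Ramakrishna \cite{KLR}, who use it to correct one step of a lifting. We use a variant, Lemma~\ref{lem:pair}, to correct the Selmer conditions themselves, for all simple modules at once. This is why, when $\delta=0$, no further primes are needed at later steps.

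\section{Proof that Theorem~\ref{thm:frames} implies Theorem~\ref{thm:main}}

Let $(T,U)$ be a frame, let $V$ be a simple $\FF_\ell[H]$-module, and put $W=\Hom(V,\mu_\ell)$. The group $\Sel_{T,U}(V)$ is cut out by the local conditions
\[
\mathcal L_v=
\begin{cases}
H^1(\QQ_v,V),&v\in\{\ell,\infty\}\cup U,\\
\{g\in\Hom(D_v,V):g(\varphi_v)=0\},&v\in T,\\
H^1_{\rm ur}(\QQ_v,V),&\text{otherwise.}
\end{cases}
\]
Let $\Sel^\perp_{T,U}(W)\subseteq H^1(\QQ,W)$ be cut out by their annihilators under local duality.

\begin{lemma}\label{lem:dual}
We have $H^2(\QQ_\ell,V)=0$. Moreover, \eqref{eq:regular} holds if and only if $\Sel^\perp_{T,U}(W)=0$.
\end{lemma}

\begin{proof}
Over $K$ the module $W$ is a sum of copies of $\mu_\ell$. So Definition~\ref{def:good}(a) gives $H^0(\QQ_\ell,W)=0$. Hence $H^0(\QQ,W)=0$ and, by local duality, $H^2(\QQ_\ell,V)=0$. The Greenberg--Wiles formula \cite[Theorem~8.7.9]{NSW} now reads
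\[
\dim\Sel_{T,U}(V)-\dim\Sel^\perp_{T,U}(W)=\dim V^H+\sum_v\bigl(\dim\mathcal L_v-\dim H^0(\QQ_v,V)\bigr).
\]
The term at $\ell$ is $\dim V$ by the local Euler characteristic formula. The term at $\infty$ is $\dim V^--\dim V$, as $\ell$ is odd. At an auxiliary prime, $\Hom(D_v,V)\cong V^2$ through the values at $\varphi_v$ and $\tau_v$, so the term is $0$ for $v\in T$ and $\dim V$ for $v\in U$. The remaining terms vanish.
\end{proof}

Now let $G$ be as in Theorem~\ref{thm:main}. We may assume that $N\neq1$, and we take $e$ to be the exponent of $N$. Let $M\subseteq N$ be a normal subgroup of $G$. We call a homomorphism $\rho\colon\Gamma_\QQ\to G/M$ \emph{admissible} for $(T,U)$ if it lifts the projection $\Gamma_\QQ\to H$ and satisfies
\[
\rho(I_p\cap\Gamma_K)=1\quad\text{for all finite }p\notin\{\ell\}\cup T\cup U,
\qquad
\rho(\varphi_t)=1\quad\text{for all }t\in T.
\]
These conditions are local, so we may also speak of admissible homomorphisms on a decomposition group $D_v$.

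\begin{proposition}\label{prop:lift}
Let $(T,U)$ be a regular frame with $\#U=\delta$. Let $M'\subseteq M\subseteq N$ be normal subgroups of $G$, and let $\rho\colon\Gamma_\QQ\to G/M$ be admissible and surjective. If $\delta>0$, assume also that $M/M'$ is abelian and that $\rho(D_u)=1$ for all $u\in U$. Then $\rho$ has an admissible surjective lift $\Gamma_\QQ\to G/M'$.
\end{proposition}

\begin{proof}
Refine $M'\subseteq M$ to a series whose factors are chief factors of $G$. Let $V=M_1/M_2$ be one of them, and suppose that $\rho$ has been lifted to an admissible surjection $\rho_1$ onto $G/M_1$. We lift it to $G/M_2$. The normal $\ell$-subgroup $N$ acts trivially on $V$, so $V$ is a simple $\FF_\ell[H]$-module. Put $S=\Ram(K)\cup\{\ell,\infty\}\cup T\cup U$, and let $\Gamma_S$ be the Galois group of the maximal extension of $\QQ$ unramified outside $S$.

\medskip\noindent\textsc{Part 1:} Admissible lifts exist on $D_v$ for every $v\in S$.

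For $v\in\{\ell,\infty\}$ this holds because $H^2(\QQ_v,V)=0$. For a finite $p\in\Ram(K)$ other than $\ell$, the restriction of $\rho_1$ factors through $D_p/(I_p\cap\Gamma_K)$. By Definition~\ref{def:good}(b) the $\ell$-Sylow subgroup of this group is $\ZZ_\ell$, so again there is no obstruction.

For $t\in T$, the restriction of $\rho_1$ takes values in $N/M_1$. The maximal pro-$\ell$ quotient of $D_t$ is generated by $\varphi_t$ and $\tau_t$ with the single relation $\varphi_t\tau_t\varphi_t^{-1}=\tau_t^{\,t}$. We send $\varphi_t$ to $1$ and $\tau_t$ to any lift of $\rho_1(\tau_t)$. The relation is respected since $t\equiv1\pmod e$.

For $u\in U$, the restriction of $\rho_1$ takes values in $M/M_1$. It lifts to the $\ZZ/e\ZZ$-module $M/M_2$ because $D_u^{ab}\otimes\ZZ/e\ZZ\cong(\ZZ/e\ZZ)^2$ is free.

\medskip\noindent\textsc{Part 2:} There are exactly $|V^-|\,|V|^{\delta+1}$ admissible lifts of $\rho_1$.

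The Poitou--Tate sequence \cite[Theorem~8.6.10]{NSW} yields the exact sequence
\begin{multline*}
H^1(\Gamma_S,V)\to\bigoplus_{v\in S}H^1(\QQ_v,V)/\mathcal L_v\to\Sel^\perp_{T,U}(W)^\vee\\
\to H^2(\Gamma_S,V)\to\bigoplus_{v\in S}H^2(\QQ_v,V).
\end{multline*}
The middle term vanishes by Lemma~\ref{lem:dual}. The obstruction to lifting $\rho_1$ lies in $H^2(\Gamma_S,V)$ and is locally trivial by Part~1. Hence a lift $\Gamma_S\to G/M_2$ exists.

The twist of an admissible lift on $D_v$ by a cocycle is admissible exactly when the class of the cocycle lies in $\mathcal L_v$. (At the primes of $\Ram(K)$ this uses Definition~\ref{def:good}(b): a class is unramified if and only if it vanishes on $I_p\cap\Gamma_K$.) Since the first map of the sequence is onto, some twist of our global lift is admissible. The admissible lifts therefore correspond to the cocycles whose class lies in $\Sel_{T,U}(V)$. There are $|\Sel_{T,U}(V)|\,|V|/|V^H|$ of these, and \eqref{eq:regular} gives the claim.

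\medskip\noindent\textsc{Part 3:} One of these lifts is surjective.

We use Gasch\"utz's counting argument. If a lift is not surjective, then its image meets $V$ in a proper submodule, that is, trivially. So the lift equals $s\circ\rho_1$ for a homomorphic section $s\colon G/M_1\to G/M_2$. Such a section is determined by its values on the images of $\tilde c,g_0,\ldots,g_\delta$. The first value has square $1$, which leaves $|V^-|$ possibilities, and there are $|V|$ possibilities for each of the others. One of these tuples, the image of $(\tilde c,g_0,\ldots,g_\delta)$ in $G/M_2$, generates $G/M_2$ and so does not come from a section. Thus fewer than $|V^-|\,|V|^{\delta+1}$ lifts fail to be surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(T_0,U_0)$ be a frame as in Theorem~\ref{thm:frames}(1). The projection $\rho_0\colon\Gamma_\QQ\to H=G/N$ is admissible for it. If $\delta=0$, we apply Proposition~\ref{prop:lift} with $M=N$ and $M'=1$, and we are done.

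Let $\delta>0$, and let $N^{(i)}$ be the derived series, with $N^{(0)}=N$. We construct regular frames $(T_i,U_i)$ with $\#U_i=\delta$ and admissible surjections $\rho_i\colon\Gamma_\QQ\to G/N^{(i)}$ such that
\begin{equation}\label{eq:ind}
\rho_i(\varphi_u)=1\qquad\text{for all }u\in U_i.
\end{equation}
This holds for $i=0$. Given the $i$-th stage, let $F$ be the field cut out by $\rho_i$, and let $(T_{i+1},U_{i+1})$ be the frame supplied by Theorem~\ref{thm:frames}(2). By \eqref{eq:ind}, and because the new primes split completely in $F$, the map $\rho_i$ is admissible for the new frame and is trivial on $D_u$ for $u\in U_{i+1}$. Proposition~\ref{prop:lift} gives an admissible surjective lift $\rho_{i+1}$. Its restriction to $\Gamma_F$ is an equivariant homomorphism to the $\Lambda_F$-module $N^{(i)}/N^{(i+1)}$ that satisfies the hypotheses in Theorem~\ref{thm:frames}(2). So \eqref{eq:ind} holds for $i+1$.

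For $i=\dl(N)$ we obtain an admissible surjection onto $G$, and
\[
\#(T_i\cup U_i)\leq3r_\ell(K)+\delta+3\delta\dl(N)\leq3r_\ell(K)+4\delta\dl(N).\qedhere
\]
\end{proof}

\section{Auxiliary Primes}

In this section $F$ is a layer and $\Lambda=\Lambda_F$. If $f\in H^1(\QQ,\Lambda)$ and $a$ is an element of a $\Lambda$-module $A$, we write $fa\in H^1(\QQ,A)$ for the image of $f$ under $\lambda\mapsto\lambda a$. We use the same symbols for the restrictions to $\Gamma_F$, which are equivariant homomorphisms.

\subsection{One Prime}

\begin{lemma}\label{lem:kummer}
Let $E\supseteq F$ be a layer and let $e'$ divide $e$. Then the map
\[
F^\times/F^{\times e'}\to E(\mu_e)^\times/E(\mu_e)^{\times e'}
\]
is injective.
\end{lemma}

\begin{proof}
The kernel is $H^1(\Gal(E(\mu_e)/F),\mu_{e'})$. The degree $[K(\mu_\ell):K]$ is prime to $\ell$ and greater than $1$, so $\mu_\ell\not\subseteq E$. Hence the central subgroup $\Gal(E(\mu_e)/E)$ contains an element that acts on $\mu_e$ as the $j$-th power with $j\not\equiv1\pmod\ell$. A central element acts trivially on cohomology, so the unit $j-1$ annihilates the kernel.
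\end{proof}

\begin{lemma}\label{lem:one}
Let $E\supseteq F$ be a layer, let $S\supseteq\Ram(E)\cup\{\ell,\infty\}$ be finite, and let $y\in\Gamma_{F(\mu_e)}$. Let $P\subseteq S$ be a set of auxiliary primes that split completely in $F$, and let $b_v\in\Lambda$ for $v\in P$. Then there are an auxiliary prime $t\notin S$ and a class $f\in H^1(\QQ,\Lambda)$ such that
\begin{enumerate}
\item $\varphi_t$ agrees with $y$ on $E(\mu_e)$; in particular, $t$ splits completely in $F$;
\item $f$ is unramified outside $t$, and $f(\tau_t)=1$;
\item $f(\varphi_v)=b_v$ for $v\in P$, and $f$ is locally trivial at the primes of $S\smallsetminus P$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Shapiro's lemma, classes $f\in H^1(\QQ,\Lambda)$ correspond to characters $\chi\colon\Gamma_F\to\ZZ/e\ZZ$, compatibly with localization. Explicitly,
\begin{equation}\label{eq:shapiro}
f(\sigma)=\sum_{\gamma\in\Gal(F/\QQ)}\chi(\tilde\gamma^{-1}\sigma\tilde\gamma)\,\gamma,\qquad\sigma\in\Gamma_F,
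\end{equation}
where $\tilde\gamma$ is any lift of $\gamma$. Let $S_F$ be the set of places of $F$ above $S$. The requirements at $S$ amount to prescribing an unramified character $\chi_w$ of $F_w^\times$ for each $w\in S_F$, trivial unless $w$ lies above $P$. Put $\chi_S=\sum_{w\in S_F}\chi_w$.

Consider the finite group
\[
\mathcal V=\{a\in F^\times: e\mid w(a)\text{ for all }w\notin S_F\}/F^{\times e},
\]
and fix a primitive $e$-th root of unity $\zeta$. By Lemma~\ref{lem:kummer} and Kummer theory, some $\sigma\in\Gamma_{F(\mu_e)}$ agrees with $y$ on $E(\mu_e)$ and satisfies
\[
\sigma(a^{1/e})/a^{1/e}=\zeta^{-\chi_S(a)}\qquad\text{for all }a\in\mathcal V.
\]
The field $E(\mu_e,\mathcal V^{1/e})$ is Galois over $\QQ$ and unramified outside $S$. By the Chebotarev theorem we can choose $t\notin S$, a place of $\overline\QQ$ above $t$, and $\varphi_t$ so that $\varphi_t$ agrees with $\sigma$ on this field. Let $\mathfrak t$ be the corresponding place of $F$. Define a surjective character $\chi_{\mathfrak t}\colon\mathcal O_{\mathfrak t}^\times\to\ZZ/e\ZZ$ by $\zeta^{\chi_{\mathfrak t}(x)}=\varphi_t(x^{1/e})/x^{1/e}$.

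Let $\mathbb I$ be the id\`ele group of $F$, and regard $\chi_S+\chi_{\mathfrak t}$ as a character of the open subgroup
\[
J=\prod_{w\in S_F}F_w^\times\times\prod_{w\notin S_F}\mathcal O_w^\times.
\]
If an element of $J$ has the form $ax^e$ with $a\in F^\times$ and $x\in\mathbb I$, then $a$ represents an element of $\mathcal V$, and the character takes the value $\chi_S(a)-\chi_S(a)=0$ on it. So the character factors through the image of $J$ in $\mathbb I/F^\times\mathbb I^e$. As $\ZZ/e\ZZ$ is self-injective, it extends to a continuous character $\chi\colon\mathbb I/F^\times\to\ZZ/e\ZZ$.

By class field theory $\chi$ is a character of $\Gamma_F$. It has the prescribed components at $S_F$, it is unramified outside $\mathfrak t$, and it maps $I_t$ onto $\ZZ/e\ZZ$. Choose $\tau_t$ with $\chi(\tau_t)=1$. Then $f(\tau_t)=1$ by \eqref{eq:shapiro}.
\end{proof}

\begin{definition}
Let $S$ be a finite set of primes, and let $u\in S$ and $t\notin S$ be auxiliary primes that split completely in $F$. A \emph{link from $u$ to $t$ relative to $S$} is a class $f\in H^1(\QQ,\Lambda)$ that is unramified outside $t$, is locally trivial at the primes of $S\smallsetminus\{u\}$, and satisfies $f(\tau_t)=f(\varphi_u)=1$.
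\end{definition}

\begin{lemma}\label{lem:transfer}
Let $(T,U)$ be a frame, let $u\in U$, and let $f$ be a link from $u$ to $t$ relative to a set that contains $T\cup U$. Put $T'=T\cup\{u\}$ and $U'=(U\smallsetminus\{u\})\cup\{t\}$. Then for every simple $\FF_\ell[H]$-module $V$, the map $g\mapsto g-f\,g(\varphi_u)$ is an isomorphism $\Sel_{T,U}(V)\to\Sel_{T',U'}(V)$. In particular, if $(T,U)$ is regular, then so is $(T',U')$.
\end{lemma}

\begin{proof}
A class in $H^1(\QQ,V)$ that is unramified outside $\{\ell,t\}\cup T\cup U$ can be written uniquely as $g+fa$, with $a\in V$ and $g$ unramified outside $\{\ell\}\cup T\cup U$; namely, $a$ is its value at $\tau_t$. Its value at $\varphi_v$ is $g(\varphi_v)$ for $v\in T$, and its value at $\varphi_u$ is $g(\varphi_u)+a$.
\end{proof}

\subsection{Two Primes}

Lemma~\ref{lem:one} says nothing about $f(\varphi_t)$. We get around this by preparing one candidate for the first prime for each possible behaviour of the second.

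\begin{lemma}\label{lem:pair}
Let $S\supseteq\Ram(F)\cup\{\ell,\infty\}$ be finite, let $u\in S$ be an auxiliary prime that splits completely in $F$, and let $y\in\Gamma_{F(\mu_e)}$. Then there are distinct auxiliary primes $t,t'\notin S$ that split completely in $F$, a link $f$ from $u$ to $t$ relative to $S$, a link $f'$ from $t$ to $t'$ relative to $S\cup\{t\}$, and an element $\kappa\in\Lambda$, with the following property.

For every finite $\Lambda$-module $A$, every equivariant homomorphism $g\colon\Gamma_F\to A$ unramified outside $S$, and all $a,a'\in A$, the homomorphism $\tilde g=g+fa+f'a'$ satisfies
\begin{equation}\label{eq:pair}
\tilde g(\varphi_{t'})=g(y)+\kappa\,\tilde g(\varphi_t).
\end{equation}
\end{lemma}

\begin{proof}
Let $E$ be the maximal abelian extension of $F$ of exponent dividing $e$ that is unramified outside $S$. It is a layer, and every $g$ as above factors through $\Gal(E/F)$.

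Apply Lemma~\ref{lem:one} repeatedly, enlarging $S$ each time, to get distinct auxiliary primes $t_\lambda\notin S$, indexed by the elements $\lambda$ of the finite ring $\Lambda$, such that $\varphi_{t_\lambda}$ is trivial on $E$, together with links $f_\lambda$ from $u$ to $t_\lambda$ relative to $S$. Put $s_\lambda=f_\lambda(\varphi_{t_\lambda})\in\Lambda$.

The subgroup of $\Gamma_F$ generated by the inertia groups above $t_\lambda$ acts trivially on $E(\mu_e)$ and is killed by $f_{\lambda'}$ for $\lambda'\neq\lambda$. It is mapped onto $\Lambda$ by $f_\lambda$, since $f_\lambda$ is equivariant and $f_\lambda(\tau_{t_\lambda})=1$. Multiplying $y$ by elements of these subgroups, we obtain $y'\in\Gamma_{F(\mu_e)}$ that agrees with $y$ on $E$ and satisfies
\[
f_\lambda(y')=\lambda s_\lambda\qquad\text{for all }\lambda\in\Lambda.
\]

Let $E'$ be the compositum of $E$ with the extensions of $F$ cut out by the $f_\lambda$. It is a layer. Apply Lemma~\ref{lem:one} to $E'$ and $y'$, with $P=\{t_\lambda:\lambda\in\Lambda\}$, with $S\cup P$ in place of $S$, and with all $b_v=1$. This gives a prime $t'$ and a class $f'$. Only now do we select the first prime: put
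\[
\kappa=f'(\varphi_{t'}),\qquad t=t_\kappa,\qquad f=f_\kappa.
\]
Then $f$ and $f'$ are links as required, and
\[
\tilde g(\varphi_t)=s_\kappa a+a',\qquad
\tilde g(\varphi_{t'})=g(y)+\kappa s_\kappa a+\kappa a'.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:frames}}

Write $r=r_\ell(K)$. We begin with a regular frame in which $U$ may be too large, and then shrink $U$.

\begin{lemma}\label{lem:start}
For every $s\geq r$ there is a regular frame $(\emptyset,U)$ with $\#U=s$.
\end{lemma}

\begin{proof}
Identify the abelian groups $\mu_\ell$ and $\FF_\ell$. By Lemma~\ref{lem:kummer}, Kummer theory identifies $\Gal(K(\mu_e,B^{1/\ell})/K(\mu_e))$ with $\Hom(B,\FF_\ell)$ as an abelian group. Take $\FF_\ell[H]$-generators $\psi_1,\ldots,\psi_s$ of the latter, and choose distinct auxiliary primes $u_1,\ldots,u_s$ such that $\varphi_{u_j}$ corresponds to $\psi_j$. Let $U$ be the set of these primes. If $b\in B$ is an $\ell$-th power at all places above $U$, then $\psi_j(hb)=0$ for all $j$ and all $h\in H$, so $b$ is trivial.

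Let $V$ be simple and $W=\Hom(V,\mu_\ell)$. Since $W^{\Gamma_K}=0$, the restriction map
\[
H^1(\QQ,W)\to H^1(K,W)=\Hom(V,K^\times/K^{\times\ell})
\]
is injective. A class in $\Sel^\perp_{\emptyset,U}(W)$ is locally trivial at $\{\ell\}\cup U$ and unramified elsewhere. So the corresponding homomorphism takes values in elements of $B$ that are $\ell$-th powers above $U$, and it vanishes. Now apply Lemma~\ref{lem:dual}.
\end{proof}

\begin{lemma}\label{lem:y}
Assume that $H$ is generated by $c$ and $\delta+1$ further elements. Let $(T,U)$ be a regular frame with $\#U>\delta$. Then there is $y\in\Gamma_{K(\mu_e)}$ such that evaluation at $y$ maps $\Sel_{T,U}(V)$ onto $V$ for every simple $\FF_\ell[H]$-module $V$.
\end{lemma}

\begin{proof}
Put $Z=\Gamma_{K(\mu_e)}$ and $H'=\Gal(K(\mu_e)/\QQ)$. We first show that
\begin{equation}\label{eq:h1}
\dim H^1(H',V)\leq\dim V^H+\dim V^-+\delta\dim V.
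\end{equation}
If $V$ is trivial, then by Definition~\ref{def:good}(b) every character $H'\to\FF_\ell$ is unramified outside $\ell$. So the left side is at most $1$, by the Kronecker--Weber theorem. If $V$ is nontrivial, then $V^H=0$, and $H^1(H',V)=H^1(H,V)$ because $\Gal(K(\mu_e)/K)$ is central in $H'$. A cocycle on $H$ is determined by its values at the generators, and its value at $c$ lies in $V^-$. The coboundaries form a space of dimension $\dim V$. This proves \eqref{eq:h1}.

The kernel of the restriction $\Sel_{T,U}(V)\to\Hom(Z,V)$ lies in $H^1(H',V)$. By \eqref{eq:regular} and \eqref{eq:h1}, the image has dimension at least $\dim V$. It is a vector space over the field $k_V=\End_H(V)$, so it contains $k_V$-linearly independent elements $g_{V,1},\ldots,g_{V,n_V}$, where $n_V=\dim_{k_V}V$. Letting $V$ run over the isomorphism classes of simple modules, we get a homomorphism
\[
(g_{V,i})\colon Z\to\bigoplus_VV^{n_V}.
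\]
Its image is an $\FF_\ell[H]$-submodule, because $Z$ is normal in $\Gamma_\QQ$ and the $g_{V,i}$ are equivariant. A proper submodule would be killed by a nonzero $H$-linear map to some simple module $V$, and this would be a $k_V$-linear relation among the $g_{V,i}$. So the homomorphism is surjective. Choose $y\in Z$ such that $g_{V,1}(y),\ldots,g_{V,n_V}(y)$ is a $k_V$-basis of $V$ for every $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frames}(1)]
Let $(T,U)$ be a regular frame with $\#U>\delta$. Pick $u\in U$, and pick $y$ as in Lemma~\ref{lem:y}. Apply Lemma~\ref{lem:pair} with $F=K$ and $S=\Ram(K)\cup\{\ell,\infty\}\cup T\cup U$. Two applications of Lemma~\ref{lem:transfer} give, for each simple $V$, an isomorphism
\[
\Sel_{T,U}(V)\to\Sel_{T\cup\{u,t\},\,(U\smallsetminus\{u\})\cup\{t'\}}(V)
\]
of the form $g\mapsto\tilde g=g+fa+f'a'$, with $a,a'\in V$ depending on $g$. Since $\tilde g(\varphi_t)=0$, equation \eqref{eq:pair} gives $\tilde g(\varphi_{t'})=g(y)$. By the choice of $y$, the further condition $\tilde g(\varphi_{t'})=0$ lowers the dimension by exactly $\dim V$. Hence the frame
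\[
\bigl(T\cup\{u,t,t'\},\;U\smallsetminus\{u\}\bigr)
\]
is regular. So we can decrease $\#U$ by one at the cost of two new primes.

Start from Lemma~\ref{lem:start} with $s=\max(r,\delta)$, and do this $s-\delta$ times. The resulting frame has $\#U=\delta$ and contains $s+2(s-\delta)\leq3r+\delta$ primes.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frames}(2)]
We first replace the primes of $U$ by primes that split completely in $F$. For each $u\in U$ in turn, apply Lemma~\ref{lem:one} to the layers $K\subseteq F$ (in place of $F\subseteq E$), with $y=1$, $P=\{u\}$, $b_u=1$, and with $S$ containing all primes of the current frame. Then apply Lemma~\ref{lem:transfer} to the resulting link. After adding $\delta$ primes we have a regular frame $(T\cup U,U_1)$, where the primes $u_1,\ldots,u_\delta$ of $U_1$ split completely in $F$.

Put $S_1=\Ram(F)\cup\{\ell,\infty\}\cup T\cup U\cup U_1$. For $j=1,\ldots,\delta$, apply Lemma~\ref{lem:pair} to $F$, $S_j$, $u_j$ and $y=1$. Call the output $t_j,t'_j,f_j,f'_j,\kappa_j$, and put $S_{j+1}=S_j\cup\{t_j,t_j'\}$. By Lemma~\ref{lem:transfer} the frame
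\[
T'=T\cup U\cup U_1\cup\{t_1,\ldots,t_\delta\},\qquad U'=\{t'_1,\ldots,t'_\delta\}
\]
is regular. It has $3\delta$ new primes, and they all split completely in $F$.

Let $g$ be an equivariant homomorphism as in the statement. With $a_j=g(\tau_{t_j})$ and $a'_j=g(\tau_{t'_j})$ we can write
\[
g=g_0+\sum_{j=1}^\delta(f_ja_j+f'_ja'_j),
\]
where $g_0$ is equivariant and unramified outside $S_1$. Fix $j$. The sum of $g_0$ and the terms with index less than $j$ is unramified outside $S_j$. The terms with index greater than $j$ vanish at $\varphi_{t_j}$ and $\varphi_{t'_j}$, because the later links are locally trivial at these primes. Therefore \eqref{eq:pair} gives $g(\varphi_{t'_j})=\kappa_j\,g(\varphi_{t_j})=0$.
\end{proof}

\section{The Minimal Ramification Problem}

It remains to deduce \eqref{eq:Sn}--\eqref{eq:lgroups} from Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:frattini}
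Assume that $H$ is generated by $c$ and one further element. Let $G\to H$ be a Frattini cover with kernel $N$, and assume that every prime divisor of $|N|$ is good for $K$. Then $G\cong\Gal(L/\QQ)$ for a field $L\supseteq K$ with
\[
\#\Ram(L)\leq\#\Ram(K)+\sum_{\substack{\ell\mid\,|H|\\ \ell\text{ good}}}\bigl(1+3r_\ell(K)\bigr).
\]
\end{proposition}

\begin{proof}
The group $N$ is nilpotent, since it lies in the Frattini subgroup. Every prime divisor of $|N|$ divides $|H|$, for otherwise a Sylow subgroup of $N$ would have a complement in $G$ by the Schur--Zassenhaus theorem. As $|N|$ is odd, $c$ has a lift $\tilde c$ with $\tilde c^{\,2}=1$. In a Frattini cover, any lifts of generators of $H$ generate $G$. So \eqref{eq:gen} holds with $\delta=0$.

For a prime $\ell$ dividing $|N|$, let $G_\ell$ be the quotient of $G$ by the prime-to-$\ell$ part of $N$. Then $G$ is the fiber product of the $G_\ell$ over $H$. Theorem~\ref{thm:main} realizes each $G_\ell\to H$ by a field $L_\ell\supseteq K$ with at most $1+3r_\ell(K)$ ramified primes outside $\Ram(K)$. The degrees $[L_\ell:K]$ are pairwise coprime, so the compositum $L$ has Galois group $G$.
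\end{proof}

We now need suitable fields $K$.

\begin{lemma}\label{lem:Sn}
Let $n\geq5$, and let $K$ be the splitting field of $X^n-X-1$. Then $\Gal(K/\QQ)\cong S_n$, the field $K$ is not real, and every odd prime is good for $K$.
\end{lemma}

\begin{proof}
By Osada \cite{Osada} (see also \cite[\S4.4]{Serre}), the Galois group is $S_n$ and each nontrivial inertia group at a finite prime is generated by a transposition. The polynomial has at most three real roots, so $K$ is not real. Since all ramification indices are at most $2$, every $\ell\geq5$ is good, and for $\ell=3$ it suffices to show that $3$ is unramified. A multiple root $x$ in characteristic $3$ would satisfy $nx^{n-1}=1$ and $(1-n)x=n$. This forces $n\equiv2\pmod3$ and $x=1$, but $1$ is not a root.
\end{proof}

\begin{lemma}\label{lem:An}
For every $n\geq5$ there is a non-real Galois extension $K/\QQ$ with group $A_n$ for which every prime $\ell\geq5$ is good.
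\end{lemma}

\begin{proof}
Let $n'$ be the odd one of $n$ and $n+1$. We use the following theorem of Mestre \cite{Mestre}; see also \cite[\S9.3]{Serre}. There is a nonempty Zariski open set of monic separable polynomials of degree $n'$ such that, for each $P\in\QQ[X]$ in it with square discriminant, there is $Q\in\QQ[X]$ of smaller degree for which the splitting field of $P(X)-YQ(X)$ is a regular $A_{n'}$-extension of $\QQ(Y)$ whose nontrivial inertia groups have order $3$.

The characteristic polynomials of the elements of the algebra $\QQ(i)^2\times\QQ^{n'-4}$ are Zariski dense and have square discriminant. We take $P$ among them, so that the specialization at $Y=0$ is $\QQ(i)$. If $n'=n+1$, we replace the base field $\QQ(Y)$ by the rational function field $\QQ(X)$, where $Y=P(X)/Q(X)$, and the point $Y=0$ by a rational root of $P$. In both cases we get a regular $A_n$-covering of the line with inertia groups of order dividing $3$, and an unbranched rational point $z_0$ at which the specialization is $\QQ(i)$.

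By Beckmann's theorem \cite{Beckmann}, there is a finite set of primes $S\ni\infty$ such that, in every specialization at an unbranched rational point, the primes outside $S$ have ramification index dividing $3$. Hilbert's irreducibility theorem is compatible with weak approximation \cite[\S3.5]{Serre}. So there are rational points, arbitrarily close to $z_0$ at all primes of $S$, at which the specialization $K$ has group $A_n$. By Krasner's lemma we may thus assume that $K$ has the same completions as $\QQ(i)$ at the primes of $S$. Then $K$ is not real, and all of its ramification indices are at most $3$. Hence every $\ell\geq5$ is good.
\end{proof}

\begin{proof}[Proof of \eqref{eq:Sn}, \eqref{eq:An} and \eqref{eq:simple}]
Every nontrivial element of $S_n$, $n\geq5$, belongs to a generating pair by a theorem of Piccard \cite{Piccard}. The same holds in every finite simple group, by Guralnick and Kantor \cite{GK}. So for these groups Proposition~\ref{prop:frattini} applies as soon as $K$ is not real. Lemmas~\ref{lem:Sn} and~\ref{lem:An} now give \eqref{eq:Sn} and \eqref{eq:An}. In \eqref{eq:simple} the prime $\ell$ is good by hypothesis.
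\end{proof}

\begin{proof}[Proof of \eqref{eq:exact}]
Here $G^{ab}\cong(\ZZ/2\ZZ)^\epsilon$, with $\epsilon=1$ for covers of $S_n$ and $\epsilon=0$ for covers of $A_n$. So the right side of \eqref{eq:exact} is $j+\epsilon$, and it is a lower bound for the left side.

Let $L$ be the $G$-extension just constructed. It is not real, and it has at most $C_n$ ramified primes. Enlarge $\Ram(L)\cup\{2\}$ to a set $\Sigma$ of $j+\epsilon$ primes. Since $2,\infty\in\Sigma$, the quadratic characters unramified outside $\Sigma$ form a group of rank $j+\epsilon$. Those that factor through $\Gal(L/\QQ)$ form a subgroup of rank $\epsilon$. A complement to this subgroup cuts out a $(\ZZ/2\ZZ)^j$-extension that is linearly disjoint from $L$, and its compositum with $L$ is unramified outside $\Sigma$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:general} and \eqref{eq:lgroups}]
As $|N|$ is odd, $c$ has a lift with square $1$, so \eqref{eq:gen} holds with $\delta=d(G)-1$. Theorem~\ref{thm:main}, applied to the field of Lemma~\ref{lem:Sn} or Lemma~\ref{lem:An}, gives
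\[
m(G)\leq\#\Ram(K)+1+3r_\ell(K)+4\,(d(G)-1)\dl(N).
\]
By \eqref{eq:r}, the first three terms are bounded independently of $\ell$. After enlarging $C_n$ if necessary, this is \eqref{eq:general}. For \eqref{eq:lgroups} take $K=\QQ$. Then every odd prime $\ell$ is good, and $r_\ell(\QQ)=0$.
\end{proof}

\end{document}
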